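\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\te}{\otimes}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Block triangular matrices and effective divisors]{Block triangular Gaeta matrices and the effective cone of the Hilbert scheme of points in the plane}
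\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C05. Secondary: 14J60, 13D02, 16G20}

\begin{abstract}
Huizenga proved that the nontrivial edge of the effective cone of the Hilbert scheme of $n$ points in $\P^2$ is determined by the least slope of a stable bundle with $\chi/\rk=n$, and that general bundles of this slope satisfy interpolation. We give a short proof of his theorem, including the existence of the least slope. The proof does not use exceptional bundles, the classification of stable bundles, continued fractions, or Bridgeland stability. We read off a critical slope from the block triangular forms of the matrix presenting a general ideal sheaf. Below this slope, one block form rules out both effective divisors and stable bundles. At this slope, a semi-invariant of a quiver produces a bundle with interpolation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
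\tableofcontents

\section{Introduction}

Fix $n\geq 2$, and let $\P^{2[n]}$ be the Hilbert scheme of length $n$ subschemes of the complex projective plane. Fogarty showed that it is a smooth projective variety whose Picard group is free on two classes $H$ and $\Delta/2$ \cite{F1,F2}. Here $H$ consists of the schemes that meet a given line, and $\Delta$ of the schemes that are not reduced. One edge of the effective cone is spanned by $\Delta$. The other was found by Huizenga \cite{H}, and the purpose of this paper is to give a simpler proof of his result.

\subsection{Interpolation and stable bundles}
A vector bundle $V$ of rank $r$ on $\P^2$ \emph{satisfies interpolation for $n$ points} if $h^0(V\te I_Z)=h^0(V)-rn$ for general $Z\in\P^{2[n]}$. Such a bundle gives an effective divisor on the ray spanned by $\mu(V)H-\frac12\Delta$, where $\mu(V)=c_1(V)/r$ is the slope. Huizenga's theorem says that the extremal divisor arises in this way, and that the relevant slope is the least one permitted by stability and a count of sections.

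\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{H}}]\label{main}
Let $n\geq 2$.
\begin{enumerate}
\item The nonnegative slopes of stable bundles on $\P^2$ with $\chi/\rk\geq n$ have a minimum $\mu$. It is attained by a stable bundle with $\chi/\rk=n$.
\item If $r$ is sufficiently divisible, a general semistable bundle of rank $r$ and slope $\mu$ with $\chi=rn$ satisfies interpolation for $n$ points. In particular, so does a general stable bundle with these invariants.
\item The effective cone of $\P^{2[n]}$ is spanned by the effective classes
$$\mu H-\tfrac12\Delta\qquad\text{and}\qquad\Delta.$$
\end{enumerate}
\end{theorem}

We allow semistable bundles in (2) so as to include cases such as $n=3$, where the bundle in question is $\OO(1)^r$.

\subsection{Earlier proofs}
The proof in \cite{H} starts from the Dr\'ezet--Le Potier classification of stable bundles \cite{DLP}. A study of the continued fractions of exceptional slopes shows that the minimum exists and selects an exceptional bundle. The general ideal sheaf is then resolved using that bundle and its neighbors, and interpolation is reduced to a question about Kronecker modules. Coskun, Huizenga, and Woolf \cite{CHW} extended the theorem to higher rank, obtaining the resolution from a Beilinson spectral sequence. Li and Zhao \cite{LZ} gave another proof by computing the last Bridgeland wall. Both arguments again rest on the classification and on the structure of the set of exceptional bundles.

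The work closest in spirit to ours is that of Leal, Lozano Huerta, and Ryan \cite{LLR}. They show that the minimal resolution of a general sheaf contains the resolution of its Bridgeland destabilizing object, so that a subcomplex detects the edge of the effective cone. We take subcomplexes as the starting point, and we never need to know which one is the destabilizing one.

\subsection{Block triangular matrices}
A general ideal sheaf $I_Z$ is the cokernel of a general matrix of forms. There are finitely many shapes
$$\begin{pmatrix}\alpha&\gamma\\0&\beta\end{pmatrix}$$
into which such a matrix can be brought by row and column operations. Each shape imposes a linear inequality on a real parameter $t$. In Section \ref{splitSection} we define $\mu_0$ to be the least solution of these inequalities, so $\mu_0$ is automatically rational. The theorem follows from three statements.
\begin{enumerate}
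\item[(a)] If $t<\mu_0$, then no multiple of $tH-\frac12\Delta$ is effective. This is seen by scaling the block $\gamma$ (Proposition \ref{divisorProp}).
\item[(b)] If $0\leq t<\mu_0$, then no stable sheaf of slope $t$ has $\chi/\rk\geq n$. The blocks $\alpha$ and $\beta$ give two sheaves with no maps from the first to the second, and these cut out a smaller counterexample inside any given one (Proposition \ref{descentProp}).
\item[(c)] Some bundle of slope $\mu_0$ satisfies interpolation. The homogeneous ideal of $Z$, taken in three consecutive degrees, is a semistable quiver representation, since a destabilizing subrepresentation would give a forbidden block form (Proposition \ref{existProp}).
\end{enumerate}
The descent in (b) is what takes the place of the classification of stable bundles.

Several of the tools are borrowed. The tangent space computation in Lemma \ref{splitLemma} is due to Schofield \cite{Sc} for quivers and to Derksen and Fei \cite[\S 3]{DF} for presentations. The argument for (a) is the easy direction of the Hilbert--Mumford criterion, as in \cite{K}. Semi-invariants are already used to prove interpolation in \cite{H}, where they are applied to Kronecker modules. The dimension count in Lemma \ref{codimLemma} also appears there \cite[\S 2.5]{H}, following Ottaviani. We do not reprove the other results of \cite{H}, namely the formula for $\mu$ in terms of exceptional slopes, the generalized Gaeta resolution, and the computation of the collapsing wall.

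\section{Preliminaries}

This section fixes notation and states the standard results we use.

\subsection{Sheaves on the plane}\label{sheafFacts}
We write $\OO=\OO_{\P^2}$. \emph{Stable} means torsion free and slope-stable, and \emph{semistable} means Gieseker semistable. The largest Harder--Narasimhan slope of a torsion-free sheaf $V$ is $\mu_{\max}(V)$. If all the Harder--Narasimhan slopes are nonnegative, then $H^2(V)=0$ by Serre duality. For a stable sheaf $V$ of slope $t$, Bogomolov's inequality reads
\begin{equation}\label{bogomolov}
\chi(V)/\rk V\leq \tfrac12(t+1)(t+2).
\end{equation}

Let $E,F$ be bundles on $\P^2$ with $\sHom(E,F)$ globally generated. By Bertini's theorem, a general map $E\to F$ is an injection of sheaves if $\rk F\geq\rk E$, and it is injective on every fiber if $\rk F\geq\rk E+2$.

The next two facts are needed only in Section \ref{finalSection}, to pass from a single sheaf to a general bundle. First, the stack of semistable sheaves on $\P^2$ with a given Chern character of positive rank is irreducible when it is nonempty, and in rank at least $2$ its general member is locally free (\cite{HL}, \cite[Chapter 17]{LP}). Second, there are stable bundles of rank $2$ with $c_1=0$ and any $c_2\geq2$ \cite{Sw}.

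\subsection{Line bundles on the Hilbert scheme}\label{lineBundles}
Let $\cI$ be the universal ideal sheaf on $\P^{2[n]}\times\P^2$, and let $\mathrm{pr}$ be the first projection. For $v\in K(\P^2)$, the line bundle
$$\cL_v=\bigl(\det R\mathrm{pr}_*(v\cdot\cI)\bigr)^{-1}$$
has class $c_1(v)H-\rk(v)\Delta/2$ \cite[\S 3]{ABCH}. For a bundle $V$, it is the determinant of the tautological bundle with fibers $H^0(V|_Z)$. So if $H^0(V)\to H^0(V|_Z)$ is an isomorphism for some $Z$, the determinant of this map is a nonzero section of $\cL_V$.

\subsection{Semistable representations}
Consider a finite quiver without oriented cycles. Let $P_j$ be the projective representation at the vertex $j$, so that $\Hom(P_j,N)=N_j$. The following theorem combines King's criterion \cite{K} with the fact that semi-invariants are spanned by determinants \cite{DW,SvdB}. For this formulation see \cite[Theorem 1.3]{Fe}.

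\begin{theorem}\label{quiverThm}
Let $\theta(M)=\sum_j\theta_j\dim M_j$, with $\theta_j$ rational. Let $N$ be a finite-dimensional representation with $\theta(N)=0$ and $\theta(M)\leq0$ for all subrepresentations $M\subset N$. If $k>0$ is sufficiently divisible, then a general map
$$P^-=\bigoplus_{\theta_j<0}P_j^{-k\theta_j}\longrightarrow P^+=\bigoplus_{\theta_j>0}P_j^{k\theta_j}$$
induces an isomorphism $\Hom(P^+,N)\to\Hom(P^-,N)$.
\end{theorem}

\section{Splittings of the Gaeta matrix}\label{splitSection}

Here we define the critical slope $\mu_0$ and confine it to a short interval. Let $d$ be the least positive integer with $\binom{d+2}{2}\geq n$, and put
$$p=n-\binom{d+1}{2},\qquad q=\binom{d+2}{2}-n.$$
Then $p\geq1$, $q\geq0$, and $p+q=d+1$.

\subsection{The space of matrices}
For a class $A\in K(\P^2)$ of rank $r_A$, set
$$p_A=-\chi(A(d-1)),\qquad q_A=\chi(A(d)),\qquad m_A=\chi(A(d+1)).$$
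These three numbers determine $A$, and $m_A=p_A+2q_A+r_A$. We call $A$ a \emph{type} if all three are nonnegative. In that case $A=[E_0(A)]-[E_1(A)]$, where
$$E_1(A)=\OO(-d-2)^{p_A}\oplus\OO(-d-1)^{3q_A},\qquad E_0(A)=\OO(-d-1)^{m_A}\oplus\OO(-d)^{q_A}.$$
We do not cancel the common summands, because we want $E_0$ and $E_1$ to be additive in $A$. Note that $\sHom(E_1(A),E_0(B))$ is globally generated for all types $A,B$. There are no higher $\Ext$ groups between the line bundles $\OO(-d-2)$, $\OO(-d-1)$, $\OO(-d)$.

The class $I$ of an ideal sheaf of $n$ points is the type with $(p_I,q_I,r_I)=(p,q,1)$. Write $E_i=E_i(I)$. The group $G=\Aut E_0\times\Aut E_1$ acts on the vector space $\cM=\Hom(E_1,E_0)$ by $\phi\mapsto g_0\phi g_1^{-1}$. Let $\cU\subset\cM$ be the open set of maps that are injective on fibers away from a finite set. By the Hilbert--Burch theorem, the maximal minors of $\phi\in\cU$ give an exact sequence
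\begin{equation}\label{gaeta}
0\to E_1\xrightarrow{\ \phi\ }E_0\to I_Z\to0,
\end{equation}
and $\phi\mapsto Z$ is a $G$-invariant morphism $\pi\colon\cU\to\P^{2[n]}$. Gaeta's minimal resolution of a general $I_Z$ (see \cite{E}) takes the form \eqref{gaeta} after adding copies of the identity map of $\OO(-d-1)$. Hence $\pi$ is dominant.

\begin{lemma}\label{codimLemma}
The complement of $\cU$ in $\cM$ has codimension at least $2$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset\cM\times\P^2$ be the set of $(\phi,x)$ such that $\phi$ is not injective on the fiber at $x$. By global generation, $\Sigma$ is irreducible of codimension $2$, so $\dim\Sigma=\dim\cM$. Its fibers over $\cU$ are nonempty. Thus the part of $\Sigma$ lying over $\cM\setminus\cU$ is a proper closed subset, and it maps onto $\cM\setminus\cU$ with positive-dimensional fibers.
\end{proof}

\subsection{Generic splittings}
A \emph{splitting} is a pair of types $(A,B)$ with $A+B=I$. There are finitely many. A splitting gives decompositions $E_i=E_i(A)\oplus E_i(B)$, and hence a linear subspace $\cT_{A,B}\subset\cM$ of block triangular matrices
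$$\phi=\begin{pmatrix}\alpha&\gamma\\0&\beta\end{pmatrix},\qquad \alpha\colon E_1(A)\to E_0(A),\quad\beta\colon E_1(B)\to E_0(B).$$

\begin{definition}
The splitting $(A,B)$ is \emph{generic} if $G\cdot\cT_{A,B}$ is dense in $\cM$.
\end{definition}

\begin{lemma}\label{splitLemma}
Let $(A,B)$ be a generic splitting with $A\neq0$.
\begin{enumerate}
\item We have $r_A\geq1$, and so $r_B\leq0$.
\item For general $\alpha$ and $\beta$, the following map is surjective:
\begin{align*}
\delta_{\alpha,\beta}\colon\Hom(E_0(A),E_0(B))\oplus\Hom(E_1(A),E_1(B))&\to\Hom(E_1(A),E_0(B)),\\
(\xi_0,\xi_1)&\mapsto\xi_0\alpha-\beta\xi_1.
\end{align*}
\item We have $\chi(A,B)\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $\cT_{A,B}$ meets $\cU$, so some $\alpha$ is injective on fibers away from a finite set. Therefore $r_A\geq0$. If $r_A=0$, then $\det\alpha$ has finitely many zeros and hence none. Then $\alpha$ is an isomorphism and $A=0$.

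(2) The map $G\times\cT_{A,B}\to\cM$ is dominant and equivariant. By generic smoothness, its differential at $(1,\phi)$ is surjective for general $\phi\in\cT_{A,B}$. The lower left block of this differential is $\delta_{\alpha,\beta}$.

(3) The number $\chi(A,B)$ is the Euler characteristic of the complex of homomorphisms from $\alpha$ to $\beta$. This complex lies in degrees $-1,0,1$, and (2) says that its $H^1$ vanishes. An element of its $H^{-1}$ is a map $\eta\colon E_0(A)\to E_1(B)$ with $\eta\alpha=0$ and $\beta\eta=0$. For reasons of degree, $\eta$ has just one nonzero block, a matrix of scalars $\OO(-d-1)^{m_A}\to\OO(-d-1)^{3q_B}$. A general $\beta$ is injective on $H^0(E_1(B)(d+1))=\C^{3q_B}$, since $H^0(E_0(B)(d+1))$ has dimension $3q_B+m_B$. So $\eta=0$, and only $H^0$ contributes.
\end{proof}

\subsection{The critical slope}
For a real number $t$, let $v_t$ be the real class of rank $1$ and slope $t$ with $\chi(v_t)=n$. Define
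$$\theta_t(A)=\chi(v_t\cdot A),$$
so that $\theta_t(I)=0$. We attach to $t$ the two numbers
$$w=d-t,\qquad c=q-(d+1)w.$$
Then $v_t=(1-w)[\OO(d)]+w[\OO(d-1)]-c[\OO_{\mathrm{pt}}]$. Writing $e_A=p_A+q_A$, we get
\begin{equation}\label{thetaFormula}
\theta_t(A)=q_A-we_A-cr_A.
\end{equation}

\begin{proposition}\label{criticalProp}
There is a least real number $t=\mu_0$ such that $\theta_t(A)\leq0$ for every generic splitting $(A,B)$. It is rational, and at $t=\mu_0$ we have
$$0\leq w\leq c\leq1.$$
In particular, $d-1<\mu_0\leq d$.
\end{proposition}
\begin{proof}
The conditions on $t$ are finitely many linear inequalities with rational coefficients. One of them comes from $B=-[\OO(-d-2)]$ and $A=I-B$. These are types because $p\geq1$, and the splitting is generic because $E_0(B)=0$. Its inequality is $w\leq c$, that is, $t\geq d-q/(d+2)$. This bounds the solutions below, and the bound exceeds $d-1$.

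As $t$ decreases, $w$ increases and $c$ decreases. It therefore suffices to find one solution with $w\geq0$ and $c\leq1$. If $q=0$, take $t=d$. Then $w=c=0$, and $\theta_t(A)=q_A=0$ for every splitting.

If $q\geq1$, take $w=(q-1)/(d+1)$, so that $0\leq w<1$ and $c=1$. Suppose a generic splitting has $\theta_t(A)>0$, and hence $\theta_t(B)<0$. Put $r=r_A\geq1$ and $k=-r_B\geq0$. By \eqref{thetaFormula},
\begin{equation}\label{twoIneq}
q_A>we_A+r,\qquad q_B<we_B-k.
\end{equation}
Since $e_A\geq q_A$ and $q_B\geq0$, it follows that $(1-w)e_A>r$ and $we_B>k$. Thus
$$e_A\geq(1-w^2)e_A>(1+w)r,\qquad e_B\geq w(2-w)e_B>(2-w)k.$$
In our coordinates the Euler form is
$$\chi(A,B)=r_Ar_B+r_Aq_B+q_Ar_B+r_Ae_B-2e_Ar_B-e_Ae_B.$$
This can be checked on the basis $\OO(-d)$, $\OO(-d-1)$, $\OO(-d-2)$, for which $(r,q,e)$ equals $(1,1,1)$, $(1,0,0)$, $(1,0,-1)$. Substituting \eqref{twoIneq} gives
\begin{align*}
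\chi(A,B)&<-3rk+(1+w)re_B+(2-w)ke_A-e_Ae_B\\
&=-\bigl(e_A-(1+w)r\bigr)\bigl(e_B-(2-w)k\bigr)-(1-w+w^2)rk<0.
\end{align*}
This contradicts Lemma \ref{splitLemma} (3), so $t$ is a solution.
\end{proof}

\begin{example}
For $n=17$ we have $(d,p,q)=(5,2,4)$, and the minimal resolution is
$$0\to\OO(-7)^2\oplus\OO(-6)\to\OO(-5)^4\to I_Z\to0.$$
One column consists of four linear forms, so a row operation makes one of its entries zero. This gives a generic splitting with $A=3[\OO(-5)]-[\OO(-6)]$. Here $\theta_t(A)=9w-5$, so $\mu_0\geq40/9$. The table in \cite{H} shows that equality holds.
\end{example}

\section{Below the critical slope}

For each $t<\mu_0$ there is a generic splitting with $\theta_t(A)>0$. In this section we use it to exclude first divisors and then stable sheaves of slope $t$.

\subsection{Divisors}

\begin{proposition}\label{divisorProp}
If $xH-y\Delta/2$ is the class of an effective divisor and $y>0$, then $x/y\geq\mu_0$.
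\end{proposition}
\begin{proof}
Put $t=x/y$ and $v=yv_t\in K(\P^2)$. Then $\cL_v$ has a nonzero section. On $\cU\times\P^2$, the cokernel of the tautological map $E_1\to E_0$ is the pullback of $\cI$ twisted by a character of $G$. This twist does not affect the determinant of cohomology, because $\chi(v\cdot I)=0$. So $\pi^*\cL_v$ is, equivariantly, the trivial bundle whose fiber is the one-dimensional representation
$$L=\det R\Gamma(v\cdot E_1)\te\bigl(\det R\Gamma(v\cdot E_0)\bigr)^{-1}.$$
Since $\pi$ is dominant, the section pulls back to a nonzero equivariant map $f\colon\cU\to L$. By Lemma \ref{codimLemma}, $f$ extends to a polynomial on $\cM$.

Suppose $t<\mu_0$, and choose a generic splitting with $\theta_t(A)>0$. For $\tau\in\C^*$, consider the element of $G$ acting by $\tau$ on both $E_i(A)$ and by $1$ on both $E_i(B)$. It acts on $L$ by $\tau^{-\chi(v\cdot A)}$, so
$$f\begin{pmatrix}\alpha&\tau\gamma\\0&\beta\end{pmatrix}=\tau^{-y\theta_t(A)}f\begin{pmatrix}\alpha&\gamma\\0&\beta\end{pmatrix}.$$
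The left side is a polynomial in $\tau$, while the exponent on the right is negative. Hence $f$ vanishes on $\cT_{A,B}$, and then on the dense set $G\cdot\cT_{A,B}$. This is a contradiction.
\end{proof}

\subsection{Sheaves}
We first convert a generic splitting into a pair of sheaves.

\begin{lemma}\label{pairLemma}
Let $(A,B)$ be a generic splitting with $A\neq0$. There are a nonzero vector bundle $U$ and a coherent sheaf $R$ with the following properties.
\begin{enumerate}
\item For every sheaf $F$, we have $\chi(U,F)=2\chi(A\cdot F)$ and $\chi(R,F)=-\chi(B\cdot F)$.
\item The bundle $U$ embeds in a sum of copies of $\OO(d)$ and $\OO(d+1)$. The sheaf $R$ is a quotient of a sum of copies of $\OO(d+1)$ and $\OO(d+2)$.
\item We have $\Hom(U,R(-3)\oplus\OO(-3))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose general maps $\tilde\alpha\colon E_1(2A)\to E_0(2A)$ and $\beta\colon E_1(B)\to E_0(B)$. We have doubled $A$ so that its rank is at least $2$. Since also $r_B\leq0$, Bertini's theorem shows that the transposed maps fit into exact sequences
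$$0\to U\to E_0(2A)^*\to E_1(2A)^*\to0,\qquad 0\to E_0(B)^*\to E_1(B)^*\to R\to0,$$
with $U$ locally free of rank $2r_A$. These give (1) and (2), as well as $H^2(U)=0$. Computing with the same two sequences identifies $\Ext^2(R,U)$ with the cokernel of $\delta_{\tilde\alpha,\beta}$. By Lemma \ref{splitLemma} (2), this cokernel vanishes when $\tilde\alpha=\alpha\oplus\alpha$ with $\alpha$ general, so it vanishes for general $\tilde\alpha$. Now (3) is Serre duality.
\end{proof}

\begin{proposition}\label{descentProp}
Let $V$ be a nonzero torsion-free sheaf with $H^2(V)=0$ and $\mu_{\max}(V)<\mu_0$. Then $\chi(V)<n\rk V$.
\end{proposition}
\begin{proof}
Suppose there is a counterexample. We claim that any counterexample $V$ of least rank is stable of nonnegative slope. Let $F\subset V$ be a saturated stable subsheaf of slope $\mu_{\max}(V)$. This slope is nonnegative because $h^0(V)\geq\chi(V)>0$, so $H^2(F)=0$. If $F\neq V$, then $F$ and $V/F$ both satisfy the hypotheses, and one of them is a counterexample of smaller rank. This proves the claim.

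Among the counterexamples of least rank, we may therefore choose $V$ with $c_1(V)$ least. Let $t=\mu(V)$. Since $n>\binom{d+1}{2}$, inequality \eqref{bogomolov} gives $t>d-1$. Thus $d-1<t<\mu_0\leq d$. Choose a generic splitting with $\theta_t(A)>0$, and take $U$ and $R$ from Lemma \ref{pairLemma}. Part (2) of that lemma and the stability of $V$ give
\begin{equation}\label{slopeVanishing}
\Hom(V,U(-3))=0,\qquad\Hom(R,V)=0.
\end{equation}
By part (1), every sheaf $F$ satisfies
\begin{equation}\label{difference}
\chi(F)-n\rk F=\chi(I\cdot F)=\tfrac12\chi(U,F)-\chi(R,F).
\end{equation}
The class of $V$ is $(\rk V)v_t+\ell[\OO_{\mathrm{pt}}]$, where $\ell=\chi(V)-n\rk V\geq0$. Since $r_B\leq0$, we find
$$\chi(R,V)=(\rk V)\theta_t(A)-\ell r_B>0.$$
Then \eqref{difference} shows that $\chi(U,V)>0$ as well.

Consider the sheaves that have no nonzero map to $R(-3)\oplus\OO(-3)$. They include $U$, and they are closed under quotients and extensions. Let $V'$ be the largest subsheaf of $V$ of this kind. Then
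$$H^2(V')=0,\qquad\Ext^2(R,V')=0,\qquad\Hom(U,V/V')=0.$$
The first two equalities are Serre duality. For the third, note that the preimage in $V$ of the image of a map $U\to V/V'$ is again of this kind, so it equals $V'$. From \eqref{slopeVanishing} we also get
$$\Hom(R,V')=0,\qquad\Ext^2(U,V/V')=\Hom(V/V',U(-3))^*=0.$$
Only $\Ext^1$ remains in each case, and so
$$\chi(R,V')\leq0,\qquad\chi(U,V/V')\leq0.$$
Now \eqref{difference} yields
$$\chi(V')-n\rk V'\geq\tfrac12\chi(U,V')\geq\tfrac12\chi(U,V)>0.$$
Hence $V'$ is another counterexample. By minimality it has the same rank and first Chern class as $V$, so $V/V'$ has finite length. As $U$ is a nonzero bundle and $\Hom(U,V/V')=0$, this forces $V'=V$. But $\chi(R,V')\leq0<\chi(R,V)$, a contradiction.
\end{proof}

\section{Interpolation at the critical slope}

In this section $t=\mu_0$, so $0\leq w\leq c\leq1$. We show that a general ideal is semistable in the sense of Theorem \ref{quiverThm}, and obtain a bundle with interpolation from it.

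For a class $A$, put $h_j=\chi(A(d+j))$. Comparing with \eqref{thetaFormula} on $\OO(-d)$, $\OO(-d-1)$, and $\OO(-d-2)$ gives
\begin{equation}\label{weight}
\theta_t(A)=(1-c)h_0+w(2h_0-h_1)+(c-w)(2h_1-h_2).
\end{equation}
Write the right side as $\theta_0h_0+\theta_1h_1+\theta_2h_2$, and note that $\theta_0\geq0\geq\theta_2$.

Let $S=\C[x_0,x_1,x_2]$. All modules below are graded $S$-modules truncated to degrees $0,1,2$, and \emph{free} means the truncation of a free module. Sums of copies of $\OO(-d-j)$, for $j=0,1,2$, correspond to sums of copies of $S(-j)$, with the same homomorphisms. For a module $M$, define $\theta(M)$ by \eqref{weight} with $h_j=\dim M_j$. For $\phi\in\cU$ and $Z=\pi(\phi)$, let $N$ be the module with
$$N_j=H^0(I_Z(d+j)),\qquad j=0,1,2.$$
By \eqref{gaeta}, the sheaves $I_Z(d+j)$ have no higher cohomology, and $\phi$ is a free resolution of $N$. In particular, $\theta(N)=\theta_t(I)=0$ and $N_2=S_1N_1$.

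\begin{lemma}\label{semistableLemma}
If $\phi$ is general, then $\theta(M)\leq0$ for every submodule $M\subset N$.
\end{lemma}
\begin{proof}
Choose $\phi\in\cU$ outside $G\cdot\cT_{A,B}$ for each of the finitely many splittings that are not generic. Since $\theta_2\leq0$, replacing $M_2$ by $S_1M_1$ does not decrease $\theta(M)$. So we need only consider submodules with $M_2=S_1M_1$. Among those that maximize $\theta$, let $M$ be maximal under inclusion, and put $Q=N/M$. We must show that $\theta(M)\leq0$.

For any module $X$, the Koszul complex gives
\begin{equation}\label{tor}
\Tor_2^S(X,\C)_2\cong\{(b_0,b_1,b_2)\in X_0^3: x_ib_j=x_jb_i\text{ for all }i,j\}.
\end{equation}
This space vanishes for $N$, which has a free resolution of length one. It therefore vanishes for $M\subset N$.

We claim that it also vanishes for $Q$. A nonzero triple defines a map $x_i\mapsto b_i$ from the ideal $(x_0,x_1,x_2)$, shifted to begin in degree $0$, onto a nonzero submodule $J\subset Q$. The dimensions $h_0,h_1,h_2$ of $J$ are then the values in degrees $1,2,3$ of the Hilbert function of a quotient of $S$. By Macaulay's bound \cite[Theorem 4.2.10]{BH}, for $h_0=0,1,2,3$ we have $h_1\leq0,1,3,6$, and for $h_1=0,\ldots,6$ we have $h_2\leq0,1,2,4,5,7,10$. So $h_1\leq2h_0$ and $h_2\leq2h_1$, and \eqref{weight} gives $\theta(J)\geq0$. As $J_2=S_1J_1$, the preimage of $J$ in $N$ contradicts the choice of $M$. This proves the claim.

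Now let $X$ be any of $M$, $N$, $Q$. Since $X_2=S_1X_1$, there is a functorial exact sequence
$$0\to F_1(X)\to F_0(X)\to X\to0,\qquad F_0(X)=(S\te X_0)\oplus(S(-1)\te X_1).$$
The kernel $F_1(X)$ is zero in degree $0$ and has dimension $3\dim X_0$ in degree $1$. The multiplication $S_1\te F_1(X)_1\to F_1(X)_2$ has kernel \eqref{tor}, which is zero. Hence $F_1(X)$ is the direct sum of $S(-1)^{3\dim X_0}$ and some copies of $S(-2)$. In other words, $F_1(X)\to F_0(X)$ is a matrix $E_1(A_X)\to E_0(A_X)$, where $A_X$ is the type with $h_j=\dim X_j$.

The sequences $0\to F_i(M)\to F_i(N)\to F_i(Q)\to0$ are exact, and they split because $F_i(Q)$ is free. So $N$ is presented by a matrix in $\cT_{A_M,A_Q}$. Two presentations of a module by the same free modules differ by automorphisms of those modules, as each is the sum of the minimal presentation and a trivial one. Thus $\phi\in G\cdot\cT_{A_M,A_Q}$. By our choice of $\phi$ this splitting is generic, and so $\theta(M)=\theta_{\mu_0}(A_M)\leq0$.
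\end{proof}

\begin{proposition}\label{existProp}
There is a vector bundle $V$ of slope $\mu_0$ such that $V\te I_Z$ has no cohomology for general $Z\in\P^{2[n]}$.
\end{proposition}
\begin{proof}
Take $\phi$ as in Lemma \ref{semistableLemma}. View $N$ as a representation of the quiver with vertices $0,1,2$ and three arrows from each vertex to the next, acting by $x_0,x_1,x_2$. Apply Theorem \ref{quiverThm} with some $k\geq2$, and read each path as a monomial. We obtain a map
$$\psi\colon W^-=\bigoplus_{\theta_j<0}\OO(-d-j)^{-k\theta_j}\longrightarrow W^+=\bigoplus_{\theta_j>0}\OO(-d-j)^{k\theta_j}$$
for which $\Hom(W^+,I_Z)\to\Hom(W^-,I_Z)$ is an isomorphism. This is an open condition, so we may take $\psi$ to be general.

By \eqref{weight}, $v_t=\sum_j\theta_j[\OO(d+j)]$. In particular, $\rk W^+-\rk W^-=k\geq2$. Since $\theta_0\geq0\geq\theta_2$, the bundle $\sHom(W^-,W^+)$ is globally generated. So $\psi$ is injective on every fiber, and the dual $V$ of its cokernel is a bundle of class $kv_t$. Tensor the sequence
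$$0\to V\to(W^+)^*\to(W^-)^*\to0$$
with $I_Z$. The last two terms have no higher cohomology, and the map between their sections is an isomorphism. Thus $V\te I_Z$ has no cohomology. By semicontinuity the same holds for general $Z$.
\end{proof}

\section{The effective cone}\label{finalSection}

It remains to assemble Propositions \ref{divisorProp}, \ref{descentProp}, and \ref{existProp}. Let $V$ be the bundle of Proposition \ref{existProp}. For general $Z$, the restriction $H^0(V)\to H^0(V|_Z)$ is an isomorphism. Moreover, $H^2(V)=0$ and $\chi(V)=n\rk V$.

\begin{lemma}\label{VsemistableLemma}
The bundle $V$ is semistable.
\end{lemma}
\begin{proof}
Let $F\subset V$ be a nonzero subsheaf. A section of $F$ vanishing at $n$ general points is zero, so $h^0(F)\leq n\rk F$. If the Harder--Narasimhan slopes of $F$ are nonnegative, then $H^2(F)=0$, and hence $\chi(F)\leq n\rk F$.

Apply this to the part $F$ of the Harder--Narasimhan filtration of $V$ with slopes at least $\mu_0$. If $V/F$ were nonzero, it would have $\mu_{\max}<\mu_0$, vanishing $H^2$, and $\chi/\rk\geq n$, contrary to Proposition \ref{descentProp}. So $F=V$, and $V$ is slope-semistable. Any subsheaf of slope $\mu_0$ is then slope-semistable too, so it has $\chi/\rk\leq n$.
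\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Proposition \ref{descentProp}, no stable sheaf with $\chi/\rk\geq n$ has slope in $[0,\mu_0)$. It suffices to find a stable bundle of slope $\mu_0$ with $\chi/\rk=n$; then $\mu=\mu_0$.

The bundle $V$ has a filtration with stable factors of slope $\mu_0$, and one of the factors has $\chi/\rk\geq n$. Passing to a subsheaf of finite colength gives a stable sheaf $F$ of slope $\mu_0$ with $\chi(F)=n\rk F$. If $\rk F\geq2$, a general deformation of $F$ is stable and locally free (\S\ref{sheafFacts}). Otherwise $F=I_Y(\mu_0)$ for a finite scheme $Y$. If $Y$ is empty, then $F$ is the required bundle. If $Y$ has length $l\geq1$, take a stable bundle of rank $2$ with $c_1=0$ and $c_2=2l$, and twist it by $\OO(\mu_0)$.

(2) Let $r=j\rk V$. By Lemma \ref{VsemistableLemma}, $V^{\oplus j}$ is a semistable bundle of rank $r$ and slope $\mu$ with $\chi=rn$. Its tensor product with a general $I_Z$ has no cohomology. This condition is open and implies interpolation. The stack of semistable sheaves with these invariants is irreducible, so the condition holds for its general member. The stable bundles, when there are any, form a dense open substack.

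(3) By \S\ref{lineBundles}, the bundle $V$ gives an effective divisor of class $(\rk V)(\mu H-\frac12\Delta)$. The divisor $\Delta$ is effective too. Conversely, let $xH-y\Delta/2$ be effective. If $y>0$, then $x\geq\mu y$ by Proposition \ref{divisorProp}, so the class lies in the stated cone.

Suppose $y\leq0$. Fix $n-1$ general points and let a further point move along a general line. This gives an irreducible curve through a general point of $\P^{2[n]}$, of degree $1$ on $H$ and degree $0$ on $\Delta$. So $x\geq0$, and the class is a nonnegative combination of $H$ and $\Delta$. Since $\mu>0$, the class $H$ lies in the stated cone, which finishes the proof.
\end{proof}

\end{document}
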